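\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\proofend}{\qed\medskip}

\title{A short proof of the Doyle--Rossetti theorem on
Laplace-isospectral hyperbolic 2-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doyle and Rossetti proved that knowing the Laplace spectrum of a compact
hyperbolic 2-orbifold is the same as knowing its volume, its mirror length,
its conepoints, and its closed geodesics sorted by length and orientability.
We give a short proof.
The point is to ignore orientability until the last step.
The trace formula gives the combined length of the primitive geodesics that
close up at time $\ell$, with an error that tends to zero as $\ell$ grows,
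and M\"obius inversion removes the error.
The prime geodesic theorem and the earlier theorem for surfaces are not needed.
\end{abstract}

\section{Statement}

Let $M$ be a compact hyperbolic 2-orbifold, which may be non-orientable,
have mirrors, and be disconnected.
Each component is a quotient $\Gamma \backslash H^2$ by a discrete
cocompact subgroup of $\Isom(H^2)$.
The \emph{Laplace spectrum} of $M$ is the list
$0=\lambda_0 \leq \lambda_1 \leq \ldots$
of eigenvalues of the Laplacian on functions.
We will prove the main theorem of \cite{dr:orb}:

\begin{theorem}[Doyle--Rossetti]
\label{th:main}
Two compact hyperbolic $2$-orbifolds, connected or not,
have the same Laplace spectrum if and only if they have the same
\begin{enumerate}
\item
volume $V$;
\item
length $R$ of mirror boundary;
\item
number $c_n$ of conepoints of order $n$, for every $n \geq 2$,
where a mirror corner of angle $\pi/n$ adds $\frac12$ to $c_n$;
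\item
numbers $a(\ell)$ of orientation-preserving and $b(\ell)$ of
orientation-reversing closed geodesics of length $\ell$, for every $\ell>0$.
Here the $k$-th iterate of a primitive geodesic has weight $\frac1k$,
and if it lies in the mirror boundary this weight is
split equally between $a$ and $b$.
\end{enumerate}
\end{theorem}

Let us spell out item 4. As in \cite{dr:verso,dr:orb}, geodesics are directed.
For a directed line $L \subset H^2$, let $\Gamma_L$ be the subgroup of
$\Gamma$ preserving $L$ and its direction.
Each element of $\Gamma_L$ is a shift along $L$,
possibly followed by the reflection in $L$.
If the shifts are not all zero, they form a group $x\Z$ with $x>0$,
and the $\Gamma$-orbit of $L$ is a \emph{primitive closed geodesic}
of length $x$.
It lies in the boundary when the reflection in $L$ belongs to $\Gamma$.
In that case $\Gamma_L$ has two elements of shift $kx$,
a translation and a glide reflection.
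Otherwise it has only one, and this element decides the orientability of the
$k$-th iterate.
Since $\Gamma$ is discrete and cocompact,
only finitely many closed geodesics have length below a given bound.

Write $P(x)$ for the number of primitive closed geodesics of length $x$,
of all kinds together. This is an integer, and
\begin{equation}
\label{eq:Lambda}
\Lambda(\ell) := \ell \, \bigl(a(\ell)+b(\ell)\bigr)
= \sum_{k \geq 1} \frac{\ell}{k} \, P\Bigl(\frac{\ell}{k}\Bigr).
\end{equation}

\section{Example}

The isospectral polygons $*224236$ and $*224623$ of \cite[Table 1]{dr:orb}
suggest why $P$ is the right thing to study.
At the length called $2c$ there, the first polygon has three primitive
boundary geodesics, while the second has one boundary geodesic and an
interior geodesic of each orientability.
At length $4c$, a primitive interior geodesic of the first is exchanged for
a primitive boundary geodesic of the second.
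So the kinds of primitive geodesics do not match, but the totals do.
By working with $P$ we never have to follow these exchanges.

\section{Background}

Theorem \ref{th:main} is due to Huber \cite{huber} for orientable surfaces.
Dryden and Strohmaier \cite{ds} proved it for orientable orbifolds,
by separating the singularities of the wave trace from its smooth part.
Our Lemma \ref{lem:read} follows their method, with the shortcut that
after a change of variable the smooth part is a rational function,
whose poles display the conepoints.

The real difficulty is in the non-orientable case, where the trace formula
gives only one linear combination of $a(\ell)$ and $b(\ell)$.
Doyle and Rossetti overcame this for surfaces in \cite{dr:verso}.
They follow the discrepancies in the two kinds of primitive geodesics,
show that only finitely many discrepant lengths are minimal under divisibility,
and choose odd primes $p$ for which $p$ times one minimal length is not
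a multiple of any other.
An estimate at these lengths then produces more geodesics than the prime
geodesic theorem allows.
For orbifolds, \cite{dr:orb} removes the contributions of mirrors and
conepoints and refers back to that argument.
We know of no other proof.

We keep their underlying idea, which is to play the integrality of geodesic
counts against a bound on their growth.
What is new is inequality \eqref{eq:key} below, which eliminates
orientability and leaves a question about the single integer-valued
function $P$.
Minimal lengths, the choice of primes, and the distinction between odd and
even iterates all drop out, and boundary geodesics need no special treatment.

The question about $P$ is settled by Lemma \ref{lem:mobius},
a real-variable relative of the result of Babenko and Bogaty\u{\i} \cite{bb}
that bounded Dold sequences are periodic; compare the proof in \cite{bgw}.
The growth bound, Lemma \ref{lem:growth}, is the one that \cite{dr:verso}
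deduces for surfaces from the prime geodesic theorem.
We get it by putting a bump function into the trace formula,
a familiar device (see for instance \cite{fbp,kelmer}).
None of the results mentioned in this section is assumed below.

\section{Input from Selberg}

Write $\lambda_j = \frac14 + r_j^2$, with $r_j$ in $[0,\infty)$ or in
$i(0,\frac12]$.
By Weyl's law, $\sum_j (1+|r_j|)^{-4} < \infty$.
A \emph{test function} is an even $g \in C_c^\infty(\R)$.
Its Fourier transform $\hat g(r) = \int_\R g(t) e^{irt}\,dt$ decays rapidly
on $\R$, so $\sum_j |\hat g(r_j)| < \infty$.

We quote the trace formula in its basic form;
see \cite{selberg}, and \cite[\S1.8]{iwaniec} for the normalization.

\begin{prop}[Selberg]
\label{prop:selberg}
Given a test function $g$, define $q$ and $f$ on $[0,\infty)$ by
\[
g(t) = 2q\bigl(\sinh^2 \tfrac t2\bigr),
\qquad
f(u) = -\frac1\pi \int_\R q'(u+y^2)\,dy,
\]
so that $q(v) = \int_\R f(v+y^2)\,dy$.
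Put $f_\gamma(z) = f\bigl(\sinh^2 \frac12 d(z,\gamma z)\bigr)$.
Then for $M=\Gamma \backslash H^2$,
\[
\sum_j \hat g(r_j)
= \int_{\Gamma \backslash H^2} \sum_{\gamma \in \Gamma} f_\gamma(z)\,dz .
\]
\end{prop}

This equates the sum of the eigenvalues of a smoothing operator with
the integral of its kernel over the diagonal, and orientation plays no part
in it.
Evaluating the right side is also classical
(see \cite{hejhal}, and \cite{bs} for orientation-reversing elements).
We include the computation to confirm that its weights are exactly those
of Theorem \ref{th:main}.

\begin{prop}
\label{prop:trace}
For every test function $g$,
\begin{equation}
\label{eq:trace}
\begin{split}
\sum_j \hat g(r_j) ={}&
-\frac{V}{2\pi} \int_0^\infty \frac{g'(t)}{\sinh \frac t2}\,dt
+ \int_0^\infty E(\cosh t) \cosh \tfrac t2 \; g(t)\,dt
\\&
+ \frac R4 \, g(0)
+ \sum_{\ell>0} W(\ell)\, g(\ell),
\end{split}
\end{equation}
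where
\[
E(w) = \sum_n \frac{c_n}{n} \sum_{k=1}^{n-1} \frac{1}{w-\cos \frac{2\pi k}{n}},
\qquad
W(\ell) = \frac{\ell\, a(\ell)}{2 \sinh \frac \ell2}
+ \frac{\ell\, b(\ell)}{2 \cosh \frac \ell2}.
\]
\end{prop}

{\bf Proof.}
Both sides add over components, so take $M = \Gamma \backslash H^2$.
The identity contributes $Vf(0)$, which is the first term
(substitute $y=\sinh \frac t2$).
There are no parabolics, so any other element has a center, a mirror line,
or a directed axis along which it shifts forward.
Unfolding the integral, we take one such point or line from each
$\Gamma$-orbit, and integrate the $f_\gamma$ belonging to it over
a fundamental domain for its stabilizer.

\emph{Centers.}
Let $\gamma$ rotate through $\theta \in (0,2\pi)$, and put
$\sigma = \sin \frac\theta2$.
At distance $\rho$ from the center, $f_\gamma = f(\sigma^2 \sinh^2 \rho)$.
Setting $x = \sigma \cosh \rho$, then using polar coordinates in the
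$(x,y)$-plane, and finally setting $\sigma \tan \psi = \sinh \frac t2$, we get
\begin{align*}
\int_{H^2} f_\gamma
&= -\frac2\sigma \iint_{x>\sigma} q'(x^2+y^2-\sigma^2)\,dx\,dy
\\
&= \frac2\sigma \int_0^{\pi/2} q(\sigma^2 \tan^2 \psi)\,d\psi
= \int_0^\infty \frac{g(t) \cosh \frac t2}{\cosh t - \cos \theta}\,dt .
\end{align*}
This must be divided by the order of the stabilizer, which is $n$ for
a conepoint and $2n$ for a corner.
Summing over the angles $2\pi k/n$ and over the centers gives the second term.

\emph{Axes.}
Use coordinates $(\tau,y)$, where $\tau$ is the position of the nearest
point of $L$ and $y$ is the hyperbolic sine of the signed distance from $L$.
The area element is $d\tau\,dy$.
If $\gamma(\tau,y) = (\tau+\ell,\pm y)$, then
$\cosh d(z,\gamma z) = (1+y^2)\cosh \ell \mp y^2$.
Therefore
\begin{equation}
\label{eq:line}
\int_\R f_\gamma \,dy
= \int_\R f\bigl(\sinh^2 \tfrac\ell2 + \kappa^2 y^2\bigr)\,dy
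= \frac{g(\ell)}{2\kappa},
\end{equation}
where $\kappa = \sinh \frac\ell2$ for the upper sign and
$\kappa = \cosh \frac\ell2$ for the lower.
For an interior primitive geodesic of length $x$, the strip $0 \leq \tau < x$
is a fundamental domain for $\Gamma_L$, so the element of shift $\ell = kx$
contributes $\frac1k \cdot \frac{\ell\, g(\ell)}{2\kappa}$.
For a boundary geodesic we use the half $y>0$ of the strip, and both
signs occur. This gives the fourth term.

\emph{Mirrors.}
The stabilizer of a mirror line has a fundamental domain
$\{\tau \in I,\ y>0\}$, and the intervals $I$, one from each orbit of
mirror lines, tile the mirror boundary of $M$.
By \eqref{eq:line} with $\ell=0$ and $\kappa=1$, the reflection
contributes $|I|\,g(0)/4$. This gives the third term.
\proofend

\section{Outline}

Formula \eqref{eq:trace} shows at once that the spectrum determines
$V$, $R$, the $c_n$, and $W$.
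It also shows that $W(\ell) = o(e^{\ell/2})$.
Since $2\sinh \frac\ell2$ and $2\cosh \frac\ell2$ both differ from
$e^{\ell/2}$ by just $e^{-\ell/2}$, it follows that
\[
\Lambda(\ell) = e^{\ell/2}\, W(\ell) + o(1).
\]
So the spectrum determines $\Lambda$ up to $o(1)$.
But two sums of the form \eqref{eq:Lambda} that differ by $o(1)$ are equal.
Thus we know $\Lambda$ as well as $W$, and can solve for $a$ and $b$.

\section{Details}

\begin{lemma}
\label{lem:read}
The spectrum determines $V$, $R$, the $c_n$, and $W$.
\end{lemma}

{\bf Proof.}
Take $g$ vanishing near $0$, and integrate the first term of
\eqref{eq:trace} by parts. We see that the spectrum determines the measure
\[
\Bigl( E(\cosh t) - \frac{V}{2\pi(\cosh t-1)} \Bigr) \cosh \tfrac t2 \,dt
+ \sum_\ell W(\ell)\,\delta_\ell
\]
on $(0,\infty)$.
Its atoms give $W$, and its density gives the rational function
$E(w) - \frac{V}{2\pi(w-1)}$.
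The residue at $w=1$ gives $V$, and hence we know $E$.
If two lists $(c_n)$ differ, and $n$ is the largest order at which they do,
then the difference of their functions $E$ has a pole at $\cos \frac{2\pi}{n}$,
because the poles coming from lower orders lie further left.
So $E$ gives the $c_n$.
Now any $g$ with $g(0) \neq 0$ gives $R$.
\proofend

\begin{lemma}
\label{lem:growth}
$e^{-\ell/2}\, W(\ell) \to 0$ as $\ell \to \infty$.
\end{lemma}

{\bf Proof.}
Fix $0<\epsilon<1$ and a test function $\phi$ supported in
$[-\epsilon,\epsilon]$, with $0 \leq \phi \leq 1$ and $\phi(0)=1$.
For $\ell>2$, apply \eqref{eq:trace} to $g(t) = \phi(t-\ell)+\phi(t+\ell)$.
The two integrals are bounded independently of $\ell$, and $g(0)=0$.
Since $W \geq 0$,
\[
W(\ell) \leq \sum_j 2\cos(r_j \ell)\, \hat\phi(r_j) + O(1).
\]
The quantity $2e^{-\ell/2}\cos(r_j\ell)$ has absolute value at most $2$.
It tends to $1$ if $\lambda_j=0$, and to $0$ otherwise.
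If $m$ is the multiplicity of the eigenvalue $0$, dominated convergence gives
\[
\limsup_{\ell\to\infty} e^{-\ell/2}\, W(\ell)
\leq m \, \hat\phi(i/2) \leq 4m\epsilon .
\]
Let $\epsilon \to 0$.
\proofend

\begin{lemma}
\label{lem:mobius}
Let $N:(0,\infty) \to \Z$ be non-zero at only finitely many points of each
interval $(0,T]$, and put
\[
D(\ell) = \sum_{k \geq 1} \frac \ell k \, N\Bigl(\frac \ell k\Bigr).
\]
If $D(\ell) \to 0$ as $\ell \to \infty$, then $D=0$.
\end{lemma}

{\bf Proof.}
Like $N$, the function $D$ is non-zero at only finitely many points of each
$(0,T]$.
Choose $\delta>0$ so that both vanish on $(0,\delta)$.
Only finitely many $x$ have $|D(x)| > \delta/2$;
let $C$ be the sum of $|D(x)|$ over these.
By M\"obius inversion,
\[
|\ell\, N(\ell)|
= \Bigl| \sum_{k \leq \ell/\delta} \mu(k)\, D(\ell/k) \Bigr|
\leq C + \frac\ell\delta \cdot \frac\delta2
= C + \frac\ell2 .
\]
So the integer $N(\ell)$ is zero for $\ell>2C$, and $N$ has finite support.

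Now fix $\ell$. The value $D(k\ell)$ is the sum of $xN(x)$ over those $x$ in
this finite support for which $k\ell \in x\Z$.
For each $x$, the integers $k$ with $k\ell \in x\Z$ form a subgroup of $\Z$.
Hence the sequence $D(\ell), D(2\ell), D(3\ell), \ldots$ is periodic.
It tends to zero, so it is zero.
\proofend

{\bf Completion of the proof of Theorem \ref{th:main}.}
From the definitions of $\Lambda$ and $W$,
\begin{equation}
\label{eq:key}
\bigl| \Lambda(\ell) - e^{\ell/2}\, W(\ell) \bigr|
= e^{-\ell/2} \left|
\frac{\ell\, b(\ell)}{2\cosh\frac\ell2} - \frac{\ell\, a(\ell)}{2\sinh\frac\ell2}
\right|
\leq e^{-\ell/2}\, W(\ell).
\end{equation}

Suppose $M_1$ and $M_2$ have the same spectrum.
By Lemma \ref{lem:read} they agree in items 1--3, and $W_1=W_2$.
By \eqref{eq:key} and Lemma \ref{lem:growth},
$\Lambda_1(\ell)-\Lambda_2(\ell) \to 0$.
By \eqref{eq:Lambda} and Lemma \ref{lem:mobius}, applied to $N = P_1-P_2$,
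we have $\Lambda_1=\Lambda_2$.
Since $\sinh\frac\ell2 \neq \cosh\frac\ell2$, the numbers $\Lambda(\ell)$
and $W(\ell)$ determine $a(\ell)$ and $b(\ell)$.
So the orbifolds agree in item 4.

Conversely, suppose they agree in items 1--4.
By \eqref{eq:trace} they have the same $\sum_j \hat g(r_j)$ for every
test function.
Take $g(t) = \phi(t/T)\,(4\pi s)^{-1/2} e^{-t^2/4s}$,
with $s>0$ and $\phi$ as above.
As $T \to \infty$, this function and its first four derivatives converge to
the Gaussian and its derivatives in $L^1(e^{|t|/2}dt)$.
So $(1+|r|)^4\,|\hat g(r) - e^{-sr^2}| \to 0$ uniformly for
$|\mathrm{Im}\, r| \leq \frac12$,
and the two heat traces $\sum_j e^{-s\lambda_j}$ are equal.
The spectra are then equal too, since the least eigenvalue with unequal
multiplicities would dominate the difference of the heat traces as
$s \to \infty$.
\proofend

\section{Implications}

As explained in \cite[\S7]{dr:orb}, items 1--4 encode the character of
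the representation of $\Isom(H^2)$ on $L^2$ of the frame bundle of $M$.
The corollaries drawn there depend only on the statement of
Theorem \ref{th:main}.
So the proof above also serves for the conclusion that compact hyperbolic
2-orbifolds with the same Laplace spectrum are representation-equivalent
and strongly isospectral.

\section{Higher dimensions}

The argument has nothing to spare.
On a hyperbolic $d$-manifold, holonomy still changes the weight of a geodesic
by a factor $1+O(e^{-\ell})$, but the growth bound becomes
$\Lambda(\ell) = o(e^{(d-1)\ell})$.
The error in the analog of \eqref{eq:key} is then bounded only by
$o(e^{(d-2)\ell})$, which is too weak for Lemma \ref{lem:mobius} when $d>2$.
We claim nothing in that case.

\end{document}
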